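\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\bAut}{\overline{\mathrm{Aut}(\mathcal{C})}}
\newcommand{\stab}{\mathrm{Stab}}
\newcommand{\pstab}{\mathrm{Stab}^{\mathrm{pt}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

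\title[Frame stabilizers and translations]{A short proof of the Lam--Shimakura theorem on frame stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $4$-frame of an even lattice $L$ gives a Virasoro frame of the lattice vertex operator algebra $V_L$ and, if $L$ is unimodular, of its $\Z_2$-orbifold. Lam and Shimakura described the permutation group induced on this frame by its stabilizer in terms of the $\Z_4$-code of $L$. We give a simpler proof of their theorem. The main point is that the subcodes which they classify correspond to the translations preserving a subset of a binary vector space. The triality automorphisms are constructed in the course of the proof.
\end{abstract}

\maketitle

\section{Introduction}

A simple vertex operator algebra (VOA) is framed if its conformal vector is a sum of mutually orthogonal Ising vectors, which are then said to form a Virasoro frame. The moonshine VOA is the best known example \cite{DMZ}. Dong, Griess and H\"ohn \cite{DGH} attached two binary codes $C$ and $D$ to a frame and proved that the stabilizer of the frame is finite. Lam and Yamauchi \cite{LY} described the subgroup which fixes each Ising vector of the frame. It remains to find the quotient $K$, that is, the group of permutations induced on the frame. This is a subgroup of $\Aut(C)$, and it can be a proper one.

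Let $L$ be an even lattice of rank $n$ with a $4$-frame $F$, let $\calC=L/F$ be its $\Z_4$-code, and let $\calC_0$ be the torsion code of $\calC$. Then $F$ gives a Virasoro frame of $V_L$, and also of the $\Z_2$-orbifold $\tilde V_L$ if $L$ is unimodular. Griess and H\"ohn \cite{GH} found all frame stabilizers of $V_{E_8}$. For any $V_L$ they also found the part of the frame stabilizer which normalizes the standard torus. Lam and Shimakura \cite{LS} then determined $K$ in the following two cases.
\begin{enumerate}
\item[(I)] $V=V_L$. Here we put $H=d(\Z_2^n)$ and $S=2\wr\bAut$.
\item[(II)] $V=\tilde V_L$, and $\calC_0$ has minimum weight at least $4$. Here we put $H=d(\calE_n)$ and $S=2^{\dim\calC_0^\perp}.\bAut$.
\end{enumerate}
Their main theorem \cite[Theorems 5.6 and 6.17]{LS} says that $K$ is transitive on the set $\calH$ of subcodes of $C$ isomorphic to $H$, and that the stabilizer of $H$ has the shape $S$. Moreover, $K$ is generated by this stabilizer together with transpositions in case (I) and triality automorphisms in case (II). It follows that
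\[
|K:S|=|\calH|\qquad\text{and}\qquad |\Aut(C):K|=|\Aut(\calC_0):\bAut|.
\]

In this article, we give a simpler proof of all these statements (Theorems \ref{thm:lattice} and \ref{thm:orbifold} and their corollaries). The longest part of the proof in \cite{LS}, which is the only proof we know of, is the classification of $\calH$ in case (II). There a chain of weight $4$ words is built by induction and counting, with extra arguments for $n=8$ \cite[Lemmas 6.6--6.10 and Proposition 6.11]{LS}. We replace this by one observation (Lemma \ref{lem:translation}). Since $C$ has no word of weight $2$, the $2n$ coordinates are distinct points of the vector space $\Z_2^{2n}/C$, and \emph{the members of $\calH$ are the nonzero translations preserving this set of points}. Any two of them therefore generate a four-group. A translation is determined by the image of one point, so transitivity can be checked on a single orbit of this four-group, that is, inside $\Sym_4$.

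The rest of the proof also needs less. The argument in \cite{LS} quotes the triality theorem of \cite{FLM}, a structure theorem for even unimodular lattices \cite{KKM}, and the automorphism groups of $V_F$ and $V_F^+$ \cite{DN,Sh1}. We use none of these. We obtain both the stabilizer and the triality automorphisms in case (II) from one elementary extension lemma (Lemma \ref{lem:ext}). Apart from the standard facts recalled in Sections \ref{sec:framed} and \ref{sec:lattices}, our only input is the list of irreducible $V_L^+$-modules \cite{AD}, on which \cite{Sh1} also rests.

\begin{remark}
The plan of studying $K$ through its action on $\calH$ is that of \cite{LS}, and so are the automorphisms which generate $S$. Viewing coordinates as columns of a parity check matrix is standard in coding theory. Triality automorphisms, and the idea of obtaining them from $n$ commuting copies of $\mathrm{SL}_2(\C)$, are due to Frenkel, Lepowsky and Meurman \cite{FLM}. Dolan, Goddard and Montague \cite{DGM} extended them to all doubly even self-dual codes. Extending an automorphism by following its action on modules is the method of Shimakura \cite{Sh1,Sh2}. For the moonshine VOA, see also the treatment of triality by orbifold duality in \cite{Ca}.
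\end{remark}

\medskip
\noindent\textbf{Notation and terminology}
\begin{center}
\begin{tabular}{lp{0.76\textwidth}}
$\Omega_n$ & The set $\{1,\dots,n\}$. Its subsets are identified with the words of $\Z_2^n$.\\
$\calE_n$ & The code of all even words of length $n$.\\
$P_i$ & The pair $\{2i-1,2i\}\subset\Omega_{2n}$.\\
$d$, $e$ & The linear maps $\Z_2^n\to\Z_2^{2n}$ with $d(\{i\})=P_i$ and $e(\{i\})=\{2i\}$.\\
$t_w$ & The permutation $\prod_{i\in w}(2i-1\ \,2i)$ of $\Omega_{2n}$, for $w\subset\Omega_n$.\\
$\eta(u)$ & The automorphism $\exp(\pi\sqrt{-1}\,u_0)$, for a vector $u$ of weight $1$.\\
$V^G$, $V^g$ & The subVOA fixed by a group $G$ or by an automorphism $g$.\\
$X\circ g$ & The module $X$ pulled back along an isomorphism $g$ of VOAs.
\end{tabular}
\end{center}
VOAs are over $\C$ and lattices are positive definite. Two binary codes are isomorphic if they differ by a permutation of coordinates. Results of \cite{LS} are numbered as in the arXiv version.

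\section{Framed VOAs and their frame stabilizers}\label{sec:framed}

This section contains the general facts that we need. For details on frames, see \cite[Section 2]{DGH}.

Let $V$ be a framed VOA with frame $T_r=\{\om_1,\dots,\om_r\}$. Thus $V$ is simple, the $\om_p$ generate commuting copies of $L(\frac12,0)$, and their sum is the conformal vector. Under these copies, every $V$-module is a direct sum of modules
\[
L(h_1,\dots,h_r)=\textstyle\bigotimes_p L(\frac12,h_p),\qquad h_p\in\{0,\frac12,\frac1{16}\}.
\]
The \emph{$\tau$-word} of such a summand is $\{p\mid h_p=\frac1{16}\}$, and the $\tau$-words of a module are those of its summands. The \emph{structure code} $C$ consists of the words $c$ for which $L(c_1/2,\dots,c_r/2)$ occurs in $V$. Each of these modules occurs once, and $C$ is a linear code orthogonal to all $\tau$-words of $V$. For $\delta\in\Z_2^r$, let $\tau_\delta$ act by $(-1)^{|\beta\cap\delta|}$ on the summands of $V$ with $\tau$-word $\beta$. This is an automorphism of $V$ \cite{M}, and it depends only on $\delta+C$.

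If an isomorphism $g$ between VOAs containing $T_r$ permutes the $\om_p$, we say that it \emph{preserves the frame} and write $\bar g\in\Sym_r$ for the permutation. The $\tau$-words of $X\circ g$ are then the images under $\bar g^{-1}$ of those of $X$. The group we study is
\[
K=\{\bar g\mid g\in\stab_{\Aut(V)}(T_r)\}\cong\stab_{\Aut(V)}(T_r)/\pstab_{\Aut(V)}(T_r),
\]
the quotient of the setwise stabilizer of the frame by its pointwise stabilizer. Clearly $K\subset\Aut(C)$.

We shall use the following theorem without further mention.

\begin{theorem}[\cite{DM1}]
Let $G$ be a finite abelian group of automorphisms of a simple VOA $V$. Then $V^G$ is simple, and the eigenspace of each character of $G$ is a nonzero irreducible $V^G$-module.
\end{theorem}

The next lemma is known (cf.\ \cite[Proposition 5.3]{DM2} and \cite[Theorem 3.3]{Sh1}). For involutions it has a direct proof.

\begin{lemma}\label{lem:ext}
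Let $A=A^+\oplus A^-$ and $B=B^+\oplus B^-$ be the eigenspace decompositions of two framed VOAs under involutions which fix their frames pointwise. Then every isomorphism $g:A^+\to B^+$ with $B^-\circ g\cong A^-$ extends to an isomorphism $A\to B$.
\end{lemma}

\begin{proof}
A framed VOA has a unique invariant bilinear form with $(\vac,\vac)=1$, and this form is nondegenerate \cite{Li}. Hence $A^+\perp A^-$, $B^+\perp B^-$, and $g$ is an isometry. Extend $g$ by a module isomorphism $A^-\to B^-\circ g$. By Schur's lemma we can scale the latter so that $g$ remains an isometry. Now $g$ respects $Y(u,\zeta)v$ if $u\in A^+$, and by skew-symmetry also if $v\in A^+$. For $u,v\in A^-$ the product is determined by its pairings
\[
(Y(u,\zeta)v,w)=\bigl(v,Y(e^{\zeta L(1)}(-\zeta^{-2})^{L(0)}u,\zeta^{-1})w\bigr),\qquad w\in A^+,
\]
and the right side involves only products already treated.
\end{proof}

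\section{Lattices with $4$-frames and their codes}\label{sec:lattices}

Let $L$ be an even lattice of rank $n$ with a \emph{$4$-frame}, that is, with vectors $\al_1,\dots,\al_n$ such that $(\al_i,\al_j)=4\delta_{ij}$. Let $F$ be the sublattice they span. The map $\mu\mapsto((\mu,\al_i)\bmod 4)_i$ identifies $L/F$ with a code $\calC\subset\Z_4^n$. The group $\Aut(\calC)$ consists of the signed permutations of the $\al_i$ which preserve $L$, and $\bAut$ is its image in $\Sym_n$. Put
\[
\calC_0=\{c\subset\Omega_n\mid \textstyle\frac12\sum_{i\in c}\al_i\in L\},\qquad \calC_1=\calC\bmod 2.
\]
If $L=L^*$, these definitions give $\calC_0=\calC_1^\perp$.

We identify $\h=\C\otimes L$ with a subspace of $(V_L)_1$, and we call the weights of $\h$ \emph{charges}. The following facts are standard; see \cite{FLM} and \cite[Appendix D]{DGH}. The automorphisms of $V_L$ which fix $\h$ pointwise are the characters of $L$. The lifts of $-1\in\Aut(L)$ form one coset of this group, and they are conjugate involutions. We fix such a lift $\theta$, with eigenspaces $V_L^\pm$. Every isometry of $L$ has a lift which commutes with $\theta$.

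For $0\ne\al\in L$, let $e^\al$ be a vector of lowest weight among those of charge $\al$, normalized by $(e^\al)_{(\al,\al)-1}\theta e^\al=\vac$. It is unique up to sign. The frame $T_{2n}\subset V_L^+$ associated to $F$ is given by
\begin{equation}\label{eq:frame}
\{\om_{2i-1},\om_{2i}\}=\Bigl\{\tfrac1{16}\al_i(-1)^2\vac\pm\tfrac14(e^{\al_i}+\theta e^{\al_i})\Bigr\},
\end{equation}
and $V_{\Z\al_i}\cong L(0,0)\oplus L(\frac12,\frac12)$ under these two vectors \cite{DMZ}. From \eqref{eq:frame} we see that, if $h\in F^*$, then $\eta(h)$ preserves the frame and
\begin{equation}\label{eq:torus}
\overline{\eta(h)}=t_w,\qquad w=\{i\mid (h,\al_i)\text{ is odd}\}.
\end{equation}

If $L$ is unimodular, then $8$ divides $n$ and $V_L$ has a unique irreducible $\theta$-twisted module. Let $V_L^{T,+}$ and $V_L^{T,-}$ be its parts of integral and of non-integral weight. The \emph{$\Z_2$-orbifold} $\tilde V_L=V_L^+\oplus V_L^{T,+}$ is a $\Z_2$-graded framed VOA with frame $T_{2n}$ \cite{FLM,DGM,LY}.

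\begin{theorem}[\cite{AD}]\label{thm:AD}
For any even lattice $L$, every irreducible $V_L^+$-module embeds in a $V_L$-module $V_{\mu+L}$ with $\mu\in L^*$ or in an irreducible $\theta$-twisted $V_L$-module. If $L$ is unimodular, the irreducible $V_L^+$-modules are $V_L^\pm$ and $V_L^{T,\pm}$.
\end{theorem}

The frame tells the two kinds of modules apart.

\begin{lemma}[cf.\ {\cite[Section 3]{DGH}}]\label{lem:words}
In a $V_L$-module, the vectors of charge $\mu$ lie in summands whose $\tau$-word is the union of the $P_i$ with $(\mu,\al_i)$ odd. Every $\tau$-word of an irreducible $\theta$-twisted module meets each $P_i$ in exactly one point.
\end{lemma}

\begin{proof}
We have $\om_{2i-1}+\om_{2i}=\frac18\al_i(-1)^2\vac$, the conformal vector of one free boson. So $h_{2i-1}+h_{2i}$ lies in $\frac18(\mu,\al_i)^2+\Z$ in the first case and in $\frac1{16}+\frac12\Z$ in the second.
\end{proof}

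\begin{proposition}[{\cite[Corollaries 3.3 and 3.5]{DGH}}]\label{prop:codes}
With a suitable numbering inside each pair \eqref{eq:frame}, the structure code is
\[
C=d(\Z_2^n)+e(\calC_0)\ \text{ for }V_L,\qquad C=d(\calE_n)+e(\calC_0)\ \text{ for }\tilde V_L.
\]
\end{proposition}

Note that a word $d(u)+e(c)$ meets $P_i$ in exactly one point if and only if $i\in c$.

The permutations of $\Omega_{2n}$ which permute the pairs $P_i$ form the group $2\wr\Sym_n$. We write its elements as $t_w\pi$, where $\pi\in\Sym_n$ maps $P_i$ to $P_{\pi(i)}$ preserving the order. Such an element preserves $d(\Z_2^n)$ and $d(\calE_n)$, and it sends $e(c)$ to $e(\pi c)+d(w\cap\pi c)$. This proves the following lemma.

\begin{lemma}\label{lem:autC}
For $V_L$, we have $t_w\pi\in\Aut(C)$ if and only if $\pi\in\Aut(\calC_0)$. For $\tilde V_L$, we have $t_w\pi\in\Aut(C)$ if and only if $\pi\in\Aut(\calC_0)$ and $w\in\calC_0^\perp$.
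\end{lemma}

\section{The frame stabilizer in $V_L$}

In this section $V=V_L$, and $\calH$ is the set of subcodes of $C$ isomorphic to $d(\Z_2^n)$.

For a vector $f\in L$ of norm $2$, put
\[
x_f=f(-1)\vac,\qquad y_f=e^f+\theta e^f,\qquad z_f=\sqrt{-1}\,(e^f-\theta e^f).
\]
These vectors span a copy of $\mathfrak{sl}_2$, with $[y_f,x_f]=2\sqrt{-1}\,z_f$ and $[y_f,z_f]=-2\sqrt{-1}\,x_f$. Hence $\eta(y_f/4)$ acts on them as a quarter turn:
\begin{equation}\label{eq:turn}
x_f\mapsto -z_f,\qquad y_f\mapsto y_f,\qquad z_f\mapsto x_f.
\end{equation}
The first lemma is a symmetric form of a computation in \cite[Chapter 11]{FLM}.

\begin{lemma}\label{lem:turn}
Let $i\neq j$, and suppose that $f=\frac12(\al_i+\al_j)$ and $f'=\frac12(\al_i-\al_j)$ lie in $L$. For any choice of the signs of $e^f$ and $e^{f'}$, the automorphism $\eta((y_f+y_{f'})/4)$ preserves the frame and induces a transposition $(p\ q)$ with $p\in P_i$ and $q\in P_j$.
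\end{lemma}

\begin{proof}
In $V_{\Z f}\otimes V_{\Z f'}\subset V_L$ we have $e^{\al_i}=\pm e^f\otimes e^{f'}$ and $e^{\al_j}=\pm e^f\otimes\theta e^{f'}$. Let $\om'$ be the conformal vector of this subVOA. By \eqref{eq:frame}, the Ising vectors indexed by $P_i\cup P_j$ are
\[
\tfrac14\om'+\tfrac18\bigl(\epsilon_1\,x_f\otimes x_{f'}+\epsilon_2\,y_f\otimes y_{f'}+\epsilon_3\,z_f\otimes z_{f'}\bigr),
\]
where $\epsilon_1,\epsilon_2,\epsilon_3$ are signs with product $-1$. The pair $P_i$ corresponds to $\epsilon_1=1$. By \eqref{eq:turn}, our automorphism interchanges $\epsilon_1$ and $\epsilon_3$. It fixes the other vectors of the frame, since they commute with the subVOA.
\end{proof}

The next lemma is essentially \cite[Theorem 2.8]{GH}, and we argue with $\h$ as is done there.

\begin{lemma}\label{lem:stabL}
The stabilizer of $d(\Z_2^n)$ in $K$ is
\[
S=\{t_w\pi\mid w\in\Z_2^n,\ \pi\in\bAut\}=2\wr\bAut.
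\]
\end{lemma}

\begin{proof}
An element $\bar g$ of the stabilizer permutes the $P_i$, say $\bar g=t_w\pi$. The summand of $V_L$ belonging to the codeword $P_i$ has lowest weight space $\C\al_i\subset\h$. Since $g$ preserves the invariant form, $g\al_i=\pm\al_{\pi(i)}$. This signed permutation preserves the set $L$ of charges, so $\pi\in\bAut$.

Conversely, $K$ contains every $t_w$ by \eqref{eq:torus}. An element of $\Aut(\calC)$ with image $\pi$ has a lift commuting with $\theta$, and by \eqref{eq:frame} this lift induces $t_w\pi$ for some $w$.
\end{proof}

These two lemmas settle case (I).

\begin{theorem}\label{thm:lattice}
Let $L$ be an even lattice with a $4$-frame, and let $V=V_L$. Then $K$ is transitive on $\calH$. It is generated by $S=2\wr\bAut$ and the transpositions $(p\ q)$ with $\{p,q\}\in C$, and $|K:S|=|\calH|$.
\end{theorem}

\begin{proof}
Let $\{p,q\}\in C$, with $p\in P_i$ and $q\in P_j$. If $i=j$, then $(p\ q)\in S$. Otherwise $\{i,j\}\in\calC_0$, so Lemma \ref{lem:turn} applies, and conjugation by a suitable $t_w$ gives $(p\ q)\in K$.

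The relation $\{p\}+\{q\}\in C$ is an equivalence relation on $\Omega_{2n}$. Our transpositions generate the product of the symmetric groups of its classes. The members of $\calH$ correspond to the ways of dividing all classes into pairs, and this product permutes them transitively. A transitive subgroup of $K$ containing the stabilizer $S$ is all of $K$.
\end{proof}

\begin{corollary}\label{cor:lattice}
For $V=V_L$ we have $|\Aut(C):K|=|\Aut(\calC_0):\bAut|$.
\end{corollary}

\begin{proof}
Both $\Aut(C)$ and $K$ are transitive on $\calH$, so the index equals the index of their stabilizers. These are given by Lemmas \ref{lem:autC} and \ref{lem:stabL}.
\end{proof}

\section{The frame stabilizer in $\tilde V_L$}

Throughout this section $L$ is unimodular, $\calC_0$ has minimum weight at least $4$, and $V=\tilde V_L$. Now $\calH$ is the set of subcodes of $C$ isomorphic to $d(\calE_n)$.

\subsection{Subcodes as translations}

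For $p\in\Omega_{2n}$, let $[p]$ be the class of $\{p\}$ in $\Z_2^{2n}/C$. Put
\[
\Gamma=\{b\in\Sym_{2n}\mid [b(p)]-[p]\text{ does not depend on }p\}.
\]
This is a group, and $\Aut(C)$ acts on it by conjugation. By the \emph{pairs} of a fixed-point-free involution $b$ we mean its orbits. Let $H_b$ be the code of all unions of an even number of pairs of $b$. Thus $d(\calE_n)=H_a$, where $a=t_{\Omega_n}$ has the pairs $P_i$.

\begin{lemma}\label{lem:translation}
The group $\Gamma$ is an elementary abelian $2$-group, and each of its elements is determined by the image of any one point. The map $b\mapsto H_b$ is an $\Aut(C)$-equivariant bijection from $\Gamma\setminus\{1\}$ to $\calH$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:codes} and the assumption on $\calC_0$, the code $C$ has no word of weight $2$. So $p\mapsto[p]$ embeds $\Omega_{2n}$ in $\Z_2^{2n}/C$, and $\Gamma$ is the group of translations preserving the image. This proves the first assertion.

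The codes isomorphic to $d(\calE_n)$ are the codes $H_b$, where $b$ is a fixed-point-free involution. Since $n>2$, the pairs of $b$ are the words of weight $2$ in $H_b^\perp$, so $H_b$ determines $b$. Finally, $H_b\subset C$ means that all pairs $\{p,b(p)\}$ are congruent modulo $C$, that is, $b\in\Gamma$.
\end{proof}

Let $b\in\Gamma\setminus\{1,a\}$. The orbits of the four-group $\langle a,b\rangle$ have size $4$, and we call them the \emph{tetrads} of $b$. Each tetrad is a union $P_i\cup P_j$, and each pair of $b$ in it joins a point of $P_i$ to a point of $P_j$.

\begin{lemma}\label{lem:S4}
Suppose that $g\in\Aut(C)$ preserves one tetrad of $b$ and acts on it as a transposition $(p\ q)$. Then $g$ fixes the one among $a,b,ab$ which has $\{p,q\}$ as a pair, and interchanges the other two.
\end{lemma}

\begin{proof}
This holds for the restrictions to the tetrad, by inspection of $\Sym_4$. An element of $\Gamma$ is determined by its restriction.
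\end{proof}

\subsection{The stabilizer of $d(\calE_n)$ in $K$}

For $b\in\Gamma\setminus\{1\}$, put $\tau_b=\tau_\delta\in\Aut(V)$, where $\delta$ is a pair of $b$. This does not depend on $\delta$. By Lemma \ref{lem:words} we have $V^{\tau_a}=V_L^+$.

\begin{lemma}\label{lem:lift}
Let $b\in\Gamma\setminus\{1\}$, and let $g:V_L^+\to V^{\tau_b}$ be an isomorphism which preserves the frame and satisfies $\bar ga\bar g^{-1}=b$. Then $g$ extends to an automorphism of $V$.
\end{lemma}

\begin{proof}
Comparing graded dimensions, we see that $\tau_b\ne1$. Let $X$ be its $(-1)$-eigenspace. The irreducible $V_L^+$-module $X\circ g$ has integral weights, and its $\tau$-words meet each $P_i$ in one point. By Theorem \ref{thm:AD} and Lemma \ref{lem:words}, it is isomorphic to $V_L^{T,+}$. Now apply Lemma \ref{lem:ext}.
\end{proof}

\begin{proposition}\label{prop:stab}
The stabilizer of $d(\calE_n)$ in $K$ is
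\[
S=\{t_w\pi\mid w\in\calC_0^\perp,\ \pi\in\bAut\}\cong2^{\dim\calC_0^\perp}{:}\,\bAut.
\]
\end{proposition}

\begin{proof}
An element $\bar g$ of the stabilizer commutes with $a$, so $\bar g=t_w\pi$, and $w\in\calC_0^\perp$ by Lemma \ref{lem:autC}. The automorphism $g$ commutes with $\tau_a$, so it preserves $V_L^+$. The module $V_L^-\circ g$ has no vector of weight $0$, and its $\tau$-words are unions of pairs $P_i$. By Theorem \ref{thm:AD} and Lemma \ref{lem:words}, it is isomorphic to $V_L^-$. Hence $g|_{V_L^+}$ extends to $V_L$ by Lemma \ref{lem:ext}, and $\pi\in\bAut$ by Lemma \ref{lem:stabL}.

Conversely, suppose that an automorphism of $V_L$ commutes with $\theta$ and induces $t_w\pi$ on the frame. Then $t_w\pi\in K$, by Lemma \ref{lem:lift} with $b=a$. The lifts of elements of $\Aut(\calC)$ give every $\pi\in\bAut$, each with some $w$. By \eqref{eq:torus}, the automorphisms $\eta(\mu)$ with $\mu\in L$ give every $t_w$ with $w\in\calC_1=\calC_0^\perp$.
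\end{proof}

\subsection{Triality automorphisms}

\begin{definition}
Let $b\in\Gamma\setminus\{1,a\}$. A \emph{triality automorphism} for $b$ is an automorphism of $V$ which preserves the frame and induces on every tetrad $P_i\cup P_j$ of $b$ a transposition $(p\ q)$ with $p\in P_i$ and $q\in P_j$.
\end{definition}

The automorphism of \cite[Proposition 6.14]{LS}, taken for the basis $f_1,\dots,f_n$ below, acts on the frame in this way. Its existence is quoted there from \cite{FLM}. We give a direct proof.

\begin{proposition}\label{prop:triality}
There is a triality automorphism for every $b\in\Gamma\setminus\{1,a\}$.
\end{proposition}

\begin{proof}
We construct it on $W=V^{\langle\tau_a,\tau_b\rangle}$ and then extend it twice.

\smallskip
\emph{Step 1: the subVOA $W$.} For each tetrad $P_i\cup P_j$, $i<j$, take the two vectors $\frac12(\al_i\pm\al_j)$. This gives orthogonal vectors $f_1,\dots,f_n$ of norm $2$. None of them lies in $L$, because $\{i,j\}\notin\calC_0$. If $P_k\cup P_l$ is a second tetrad, then adding a pair of $b$ from each gives a word of $C$, so $\{i,j,k,l\}\in\calC_0$. Hence $f_1,\dots,f_n$ are congruent modulo $L$.

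Fix a tetrad $P_i\cup P_j$ and a pair $\delta$ of $b$ in it. Put
\[
f=\tfrac12(\al_i+\al_j),\qquad N=\{\mu\in L\mid(\mu,f)\in\Z\},\qquad M=N+\Z f.
\]
Since $2f\in L=L^*$ and $f\notin L$, we have $L=N\cup(\lambda+N)$ with $(\lambda,f)\in\frac12+\Z$, and $N^*=L+\Z f$. Moreover $F\subset N$, the lattice $M$ is even, and all $f_k$ lie in $M\setminus N$. By Lemma \ref{lem:words}, for $\mu\in N^*$ every $\tau$-word $\beta$ of $V_{\mu+N}$ satisfies
\begin{equation}\label{eq:parity}
|\beta\cap\delta|\equiv(\mu,\al_i)+(\mu,\al_j)=2(\mu,f)\pmod 2.
\end{equation}
Therefore $W=V_N^+$ and $V_L^+=W\oplus V_{\lambda+N}^+$. Here $V_{\lambda+N}^\pm$ are the eigenspaces of $\theta$ on $V_{\lambda+N}\subset V_L$, and they are irreducible $W$-modules.

\smallskip
\emph{Step 2: an automorphism of $W$.} View $V_N$ as a subVOA of $V_M$. Characters of $N$ extend to $M$, so $\theta|_{V_N}$ extends to a lift of $-1$ on $V_M$, which we also call $\theta$ in this step. Let $\rho\in\Aut(V_M)$ be the character with kernel $N$. Then $W=V_M^{\langle\theta,\rho\rangle}$. Put
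\[
y=y_{f_1}+\dots+y_{f_n},\qquad\sigma=\eta(y/4)\in\Aut(V_M).
\]

We claim that $\sigma^2=\theta$ for suitable signs of the $e^{f_k}$. By \eqref{eq:turn}, both $\sigma^2$ and $\theta$ fix each $y_{f_k}$ and negate each $x_{f_k}$ and $z_{f_k}$. So $\theta\sigma^{-2}$ is a character of $M$ which is trivial on all $f_k$. As $M\subset\sum_k\frac12\Z f_k$, it is a product of some of the characters $\eta(f_k)$. Now $\eta(f_k)=\eta(-y_{f_k})$, since both are the action of the element $-1$ of the group $\mathrm{SL}_2(\C)$ belonging to $f_k$. Thus changing the sign of $e^{f_k}$ multiplies $\sigma^2$ by $\eta(f_k)$, and the claim follows.

We make this choice of signs. From $\rho y=-y$ we get $\sigma\rho\sigma^{-1}=\sigma^2\rho=\theta\rho$. So $\sigma$ normalizes $\langle\theta,\rho\rangle$ and restricts to an automorphism of $W$. By Lemma \ref{lem:turn}, applied to $M$, it acts on each tetrad as required. The structure code of $W$ is $C$, so $\bar\sigma\in\Aut(C)$. By Lemma \ref{lem:S4}, $\bar\sigma$ interchanges $a$ with $b$ or with $ab$. Since $b$ and $ab$ have the same tetrads and give the same $W$, we may assume that it interchanges $a$ and $b$.

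\smallskip
\emph{Step 3: extension to $V$.} Write $V^{\tau_b}=W\oplus X$, where $\tau_a=-1$ on $X$. The $\tau$-words of the irreducible $W$-module $X\circ\sigma$ meet the pairs of $a$ evenly and the pairs of $b$ oddly. By Theorem \ref{thm:AD} and Lemma \ref{lem:words} for $N$, and by \eqref{eq:parity}, this module embeds in $V_{\lambda+N}$ or in $V_{\lambda+f+N}$. Its weights are integers, while all norms in $\lambda+f+N$ are odd. Hence $X\circ\sigma$ is isomorphic to $V_{\lambda+N}^+$ or to $V_{\lambda+N}^-$.

The automorphism $\eta(f)$ of $V_L$ commutes with $\theta$ on $V_N$ and anticommutes with it on $V_{\lambda+N}$. So it preserves $W$, and $V_{\lambda+N}^-\circ\eta(f)\cong V_{\lambda+N}^+$. By \eqref{eq:torus} it fixes the frame pointwise. After replacing $\sigma$ by $\sigma\eta(f)$ on $W$ if necessary, we have $X\circ\sigma\cong V_{\lambda+N}^+$. Then $\sigma$ extends to an isomorphism $V_L^+\to V^{\tau_b}$ by Lemma \ref{lem:ext}, and further to an automorphism of $V$ by Lemma \ref{lem:lift}.
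\end{proof}

\subsection{Transitivity}

We can now settle case (II).

\begin{theorem}\label{thm:orbifold}
Let $L$ be an even unimodular lattice with a $4$-frame such that $\calC_0$ has minimum weight at least $4$, and let $V=\tilde V_L$. For each $b\in\Gamma\setminus\{1,a\}$, choose any triality automorphism $\sigma_b$. Then $K$ is transitive on $\calH$. It is generated by $S\cong2^{\dim\calC_0^\perp}{:}\,\bAut$ and the $\bar\sigma_b$, and $|K:S|=|\calH|$.
\end{theorem}

\begin{proof}
The $\sigma_b$ exist by Proposition \ref{prop:triality}. Let $K'\subset K$ be generated by $S$ and the $\bar\sigma_b$. Take $b\in\Gamma\setminus\{1,a\}$ and a tetrad $P_i\cup P_j$ of $b$. Since $\{i,j\}\notin\calC_0$, some $w\in\calC_0^\perp$ contains exactly one of $i$ and $j$. By Lemma \ref{lem:S4}, $\bar\sigma_b$ takes $a$ to $b$ or to $ab$, and $t_w\in S$ interchanges $b$ and $ab$. So $K'$ is transitive on $\Gamma\setminus\{1\}$, and hence on $\calH$ by Lemma \ref{lem:translation}. By Proposition \ref{prop:stab}, $S$ is the full stabilizer of $d(\calE_n)$ in $K$. Therefore $K'=K$ and $|K:S|=|\calH|$.
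\end{proof}

As in Corollary \ref{cor:lattice}, comparing Lemma \ref{lem:autC} with Proposition \ref{prop:stab} gives the index.

\begin{corollary}\label{cor:orbifold}
Under the assumptions of Theorem \ref{thm:orbifold},
\[
|\Aut(C):K|=|\Aut(\calC_0):\bAut|.
\]
\end{corollary}

\begin{remark}
Lemma \ref{lem:translation} also shows that $|K:S|+1=|\Gamma|$ is a power of $2$ dividing $2n$. If $\calC_0$ has no word of weight $4$, then Step 1 in the proof of Proposition \ref{prop:triality} shows that $\Gamma=\{1,a\}$, so that $K=S$.
\end{remark}

\begin{example}
Take the $4$-frame of $E_8$ for which $\calC_0$ is the extended Hamming code. Then $\bAut\cong\mathrm{AGL}(3,2)$, and $C$ is the Reed--Muller code $\mathrm{RM}(2,4)$ \cite[Section 6.4]{LS}. The $16$ points $[p]$ form an affine hyperplane of $\Z_2^{16}/C\cong\Z_2^5$, so $|\Gamma|=16$. Hence
\[
|K|=15\cdot2^4\cdot|\mathrm{AGL}(3,2)|=|\mathrm{AGL}(4,2)|,
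\]
in agreement with \cite{GH} and \cite{LS}.
\end{example}

\end{document}
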